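# Linear melting depth and a metastable liquid in a thermal deep learning machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal deep learning machine treats both the weights and the hidden neurons of a deep network as thermal variables. Replica theory and simulations suggest that it has a liquid center between two solid regions of thickness proportional to $\ln\alpha$, where $\alpha=M/N$ is the number of patterns divided by the width. Here the phase diagram of a fully connected machine with Gaussian weights is derived rigorously, at finite size and positive temperature. For $\alpha\gg\ln M$, the equilibrium melting depth is proportional to $\alpha$ rather than $\ln\alpha$. Below this depth, a machine trained on separable data generalizes and is rigid throughout. Above it, for arbitrary data, the weights are distributed as if untrained and no solid forms at the input. The logarithm survives in two roles. It sets the thickness of a skin at the output, whose prefactor is computed for sign neurons. It also gives a depth beyond which Langevin training from the liquid is trapped for a time exponential in width times depth. The proofs rest on a maximum principle for a number of replicas proportional to the width.

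**Introduction.** A basic question about deep networks is how far the constraints imposed by the data penetrate into the hidden layers. Yoshino [1,2] addressed it by extending Gardner's statistical mechanics [3] to deep networks, with the internal representations [4] as dynamical variables. For random data, his replica theory predicts a solid–liquid–solid structure with penetration depth

$$\xi_{\rm s}\sim\ln\alpha. \tag{1}$$

Huang et al. [5] introduced a thermal deep learning machine (TDLM) to test this picture on real data. Their molecular dynamics runs on MNIST, mostly at depth $L=10$ and widths $N\le40$, gave a phase diagram consistent with Eq. (1). However, the solid layers in those runs remain out of equilibrium, and the replica theory assumes structureless inputs and neglects loops. The equilibrium state of a fully connected machine was left open.

Other theories cover different regimes. Correlations in a *typical* noisy or sign network decay exponentially with depth [6,7]. Large deviations of wide networks are known at fixed depth [8]. Bayesian inference has been analyzed for linear networks, and for nearly linear ones at $LM/N$ of order one [9]. First-order transitions occur in deep linear networks with weight decay [10]. To locate the melting depth of a nonlinear machine, one must control *atypical* weights, of probability $e^{-cNL}$, uniformly in the depth.

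This paper provides that control. The resulting phase diagram is shown in Table I.

| Depth | Equilibrium | Langevin dynamics from the liquid |
|---|---|---|
| $L<C\ln M$ | solid, generalizes | not determined here |
| $C\ln M\le L\le c\alpha$ | solid, generalizes | trapped for a time $e^{cNL}$ |
| $L\ge C\alpha$ | liquid, chance accuracy | stays at chance |

*Table I. Phase diagram for data separable with a fixed margin, when $\ln M\ll\alpha$ and $M\le e^{\sqrt N}$. The statements on the liquid and on trapping hold for arbitrary data.*

Throughout, $c$ and $C$ are positive constants that depend only on the temperature and may change from line to line.

**A thermal machine with Gaussian weights.** The network has $N_0$ inputs, $L-1\ge1$ hidden layers of width $N_l=N$, and one output neuron. We assume $2\le N\le M$. All inputs satisfy $0<|x|^2\le N_0$, and the labels are $y=\pm1$. The fields and the activation are

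$$h_l=J_lS_{l-1}/\sqrt{N_{l-1}},\qquad \varphi(u)=\tanh(gu),\qquad 1\le g\le\infty,$$

where $g=\infty$ gives sign neurons. At temperature $0<T\le1$ the Hamiltonian is

$$\mathcal H=\frac12\sum_{l=1}^L\sum_{\mu=1}^M\big|S_l^\mu-\varphi(h_l^\mu)\big|^2+\frac T2\sum_{l=1}^L\|J_l\|_F^2, \tag{2}$$

with real spins and boundary conditions $S_0^\mu=x^\mu$ and $y^\mu S_L^\mu>0$. This is a version of the intermediate-noise posterior of Ref. [11]. It differs from the machine of Ref. [5] in three ways:

- Gaussian confinement of the weights replaces the hard walls on weights and spins.
- A label fixes the sign of one output spin instead of the values of two.
- The layer energies are squared. Appendix F extends the main equilibrium bounds to unsquared hidden-layer energies.

The unnormalized weights of Ref. [5] correspond to $g\sim\sqrt N$. This is covered, because $c$ and $C$ do not depend on $g$.

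Let $\mathbb G$ be the Gibbs measure, with averages $\langle\cdot\rangle$. Let $\mathbb P$ be the *untrained* measure, obtained by dropping the output condition, with averages $\mathbb E$. Under $\mathbb P$ the weights are independent standard Gaussians, and each pattern makes a thermal forward pass

$$S_l=\varphi(h_l)+\sqrt T z_l$$

with independent standard Gaussian noise $z_l$.

Reversing the sign of a hidden neuron together with its weights is a symmetry. The raw spin overlap between independent replicas therefore averages to zero in equilibrium. As an invariant observable we use the *read-out* of layer $l$,

$$r_l(S)=\omega^{-1}\,\mathbb E[\operatorname{sgn}S_L\mid S_l=S,J],\qquad \omega=\operatorname{erf}(1/\sqrt{2T}),$$

for $0\le l<L$. It is odd in $S$ and satisfies $|r_l|\le1$. Write $r_l^\mu=r_l(S_l^\mu)$ and $f=r_0$. The alignment with the labels and the mean overlap of two independent replicas are

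$$m_l=\frac1M\sum_\mu\langle y^\mu r_l^\mu\rangle,\qquad q_l=\frac1M\sum_\mu\langle r_l^\mu\rangle^2 .$$

The losses $\mathcal L_{\rm train}$ and $\mathcal L_{\rm test}$ are the averages of $1-yf(x)$ over the training set and the test distribution. Each equals $1$ at chance, and each bounds from above the probability that $yh_L\le0$ in a forward pass.

Integrating out the spins gives the weights the density $W/Z$ relative to $\mathbb P$, where

$$W=\prod_\mu\big[1+\omega y^\mu f(x^\mu)\big],\qquad Z=\mathbb EW. \tag{3}$$

**Transmission through random layers.** The main tool bounds moments of the read-out up to an order proportional to the width.

*Lemma.* There are $\delta,\rho\in(0,1)$, depending only on $T$, with the following property. Take a window of weights $J_{l+1},\dots,J_{l+k}$ with $1\le k\le L-l$, and fix all other weights arbitrarily. For every $S\neq0$ and every even $n$ with $2\le n\le\max(2,\delta N)$,

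$$\mathbb E_{\rm window}\,r_l(S)^n\le\big(n\rho^{k-1}\big)^{n/2}. \tag{4}$$

The case $n=2$ is the familiar decay of correlations. Taking $n\approx\delta N$ shows that carrying one bit through many layers costs an entropy of order $N$ *per layer*. The bound also holds in the chaotic regime of large $g$, where nearby trajectories separate and a Lipschitz argument fails.

The proof (Appendix A) follows the distance $\Delta$ of the $n$-replica correlation matrix from the identity. Each layer contracts $\Delta$ when $\Delta\ge1$. For $\Delta<1$, sampling noise can prevent contraction, but a maximum principle shows that this region never determines the bound.

**The liquid phase.** Let $d_l$ be the total variation distance between the laws under $\mathbb G$ and $\mathbb P$ of all the weights together with the spins of layers $1,\dots,l$.

*Theorem 1.* For arbitrary inputs and labels, if $L\ge C(\alpha+\ln M)$, then for $0\le l<L$,

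$$d_l\le e^{-cL}+CM\rho^{(L-l)/2},\qquad q_l\le C\rho^{2(L-l)}+e^{-cL}. \tag{5}$$

The proof is in Appendix B. In particular $d_0\le e^{-cL}$, so the trained weights are indistinguishable from untrained ones. Since $J_L\to-J_L$ preserves $\mathbb P$, the mean test accuracy is within $e^{-cL}$ of $1/2$. This holds both for the thermal forward pass and for the noiseless sign network used for testing in Ref. [5].

Only the spins of the last $O(\ln M)$ layers feel the labels. Every bounded observable of the other layers takes essentially its untrained value. Training thus creates no solid at the input, whichever order parameter is used.

The skin at the output obeys Eq. (1) with an explicit prefactor. Define its thickness $\xi_{\rm s}$ as the largest $k$ with $Mm_{L-k}\ge N$, so that the total alignment is at least one per neuron.

*Theorem 2.* For sign neurons, under the hypothesis of Theorem 1 and as $N,\alpha\to\infty$ at fixed $T$,

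$$\xi_{\rm s}=\big(1+o(1)\big)\frac{\ln\alpha}{\ln[\pi(1+T)/2]}. \tag{6}$$

The proof is in Appendix C.

**The solid phase.** Suppose that a unit vector $w$ satisfies $y\,w\cdot x\ge\gamma\sqrt{N_0}$, with $\gamma>0$, for all but a fraction $\varepsilon$ of the training patterns. No other structure is assumed. Put

$$\eta=\frac{L+\gamma^{-2}}{\alpha}+\varepsilon .$$

*Theorem 3.* Let $M\le e^{\sqrt N}$.

(i) The machine learns, and every layer is ordered:

$$\langle\mathcal L_{\rm train}\rangle\le C\eta,\qquad q_l\ge1-C\eta\quad(0\le l<L). \tag{7}$$

If the patterns are drawn independently from a test distribution that violates the margin with probability $\varepsilon$, the data average of $\langle\mathcal L_{\rm test}\rangle$ is also at most $C\eta$.

(ii) If $\eta\le c$, the event $\mathcal A=\{\mathcal L_{\rm train}\le1/2\}$ has Gibbs probability at least $1-e^{-cM}$. However, if any $k\ge C\ln N$ consecutive weight layers are redrawn from $\mathbb P$, with the others fixed arbitrarily, then $\mathcal A$ has probability at most $e^{-cNk}$.

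(iii) If $\eta\le c$ and $L\ge C\ln N$, the relative entropy $D$ of the trained weights with respect to the untrained ones satisfies

$$cNL\le D\le CM\eta .$$

The proof is in Appendix D. Part (ii) is rigidity in the cavity sense used for glasses [12]. Once its surroundings are frozen, every long window is confined to an exponentially small part of its phase space, wherever it lies in the network. For $\varepsilon=0$ and fixed $\gamma$, part (iii) shows that $D$ is of order $NL$.

Theorems 1 and 3 match. Learning gains a free entropy of order $M$ and costs one of order $NL$. For fixed $\gamma$, small $\varepsilon$ and $\ln M\ll\alpha$, the machine therefore melts at

$$c\alpha\le L_{\rm melt}\le C\alpha. \tag{8}$$

For example, at $M=N^2$, Eq. (1) would put the onset of a liquid center at a depth of order $\ln N$. The machine in fact remains rigid up to a depth of order $N$.

**Training dynamics.** Let $g<\infty$. Consider any Markov dynamics of positions and velocities that preserves the Gibbs–Maxwell distribution with unit masses, and in which $dJ/dt$ equals the weight velocity $V$. An example is continuous-time underdamped Langevin dynamics with any friction and an elastic wall at the output.

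Start in the liquid. That is, draw the weights from $\mathbb P$, the spins from $\mathbb G$ given the weights, and the velocities from the Maxwell distribution.

*Theorem 4.* For arbitrary data, if $L\ge C\ln M$, the probability that either loss leaves $[1-1/M,\,1+1/M]$ before time $t$ is at most

$$(1+gt)\,e^{-cNL}. \tag{9}$$

The proof is in Appendix E. For $C\ln M\le L\le c\alpha$, the equilibrium state generalizes, but the dynamics takes an exponentially long time to reach it. At fixed width, $\ln M=\ln\alpha+\text{const}$. A scan in $\alpha$ from this initial state will therefore see learning stop at a depth of at most order $\ln\alpha$, which can lie far below the equilibrium boundary.

**Discussion.** In the machine (2), the single length of Eq. (1) separates into a linear melting depth and logarithmic scales for the output skin and for trapping. The proofs keep all interaction loops and assume no replica ansatz.

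The scope has limits. The constants are not optimized and deteriorate as $T\to0$, so the bounds are not numerically informative at the sizes simulated in Ref. [5]. Those runs also begin with a quench from random spins, which Theorem 4 does not cover. In the solid phase, order is proved for the read-outs and in the cavity sense. Raw spin overlaps may still be small in the center, as observed in Ref. [5], while the weights there carry the label. The zero-temperature dense limit with $N$ outputs of Refs. [1,2] is a different regime and is not addressed. The exact constant in Eq. (8), and fast learning below the logarithmic depth, remain open.

## End Matter

**Appendix A: Proof of the Lemma.** We use the following Gaussian Hölder inequality [13]. Let $u^1,\dots,u^n$ be jointly Gaussian standard vectors with joint covariance $R\otimes I$, where $R\preceq pI$. Then, for measurable $F_a\ge0$,

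$$\mathbb E\prod_aF_a(u^a)\le\prod_a\big(\mathbb EF_a(u^a)^p\big)^{1/p}. \tag{A1}$$

*i) Replica recursion.* For $l<j\le l+k$, put

$$\psi_j(h)=\omega^{-1}\mathbb E[\operatorname{sgn}S_L\mid h_j=h,J].$$

This function is odd, is bounded by $1$, and depends only on $J_{j+1},\dots,J_L$.

Let $\Sigma$ be an $n\times n$ covariance matrix with diagonal $v_a>0$ and correlation matrix $R$. Set $\Delta=\|R-I\|$, in operator norm. Let $h^1,\dots,h^n$ be centered Gaussian fields with covariance $\Sigma\otimes I$, independent of the weights, and define

$$A_j(\Sigma)=\mathbb E\prod_{a=1}^n\psi_j(h^a),$$

where the average includes the weights of the window.

Put $S^a=\varphi(h^a)+\sqrt Tz^a$ with independent noises. The rows of $J_{j+1}$ are independent Gaussians, independent of $\psi_{j+1}$. Hence, for $j<l+k$,

$$A_j(\Sigma)=\mathbb E\,A_{j+1}(\Sigma'),\qquad \Sigma'_{ab}=S^a\cdot S^b/N. \tag{A2}$$

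*ii) Maximum principle.* Define $b_j=\sup_{\Delta\ge1}|A_j(\Sigma)|/\Delta^{n/2}$, so that $b_j\le1$. We claim that

$$|A_j(\Sigma)|\le b_j\Delta^{n/2}\quad\text{for all }\Sigma. \tag{A3}$$

For $\Delta=0$, independence and oddness give $A_j=0$. For $0<\Delta<1$, the matrix $\tilde R=I+(R-I)/\Delta$ is a correlation matrix with $0\preceq\tilde R\preceq2I$. We may therefore write

$$h^a=\sqrt{v_a}\big(\sqrt\Delta\,u^a+\sqrt{1-\Delta}\,\zeta^a\big),$$

where the $u^a$ have covariance $\tilde R\otimes I$ and the $\zeta^a$ are independent standard Gaussians.

Averaging over $\zeta^a$ multiplies the Hermite component of degree $d$ of $\psi_j(\sqrt{v_a}\,\cdot)$ by $\Delta^{d/2}$. An odd function has no component of degree zero, so its $L^2$ norm shrinks by at least the factor $\sqrt\Delta$. Let $\|\psi\|_{(v)}$ denote the $L^2$ norm under $\mathcal N(0,vI)$. Applying Eq. (A1) with $p=2$, and then Hölder's inequality over the weights, gives

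$$|A_j(\Sigma)|\le\Delta^{n/2}\,\mathbb E\prod_a\|\psi_j\|_{(v_a)}\le\Delta^{n/2}\sup_{v>0}\mathbb E\|\psi_j\|_{(v)}^n .$$

Now $\mathbb E\|\psi_j\|_{(v)}^n=A_j(vR_2)$, where $R_2$ is block diagonal with $n/2$ all-ones blocks of size two. This matrix has $\Delta=1$, so $A_j(vR_2)\le b_j$. This proves Eq. (A3).

*iii) Contraction for $\Delta\ge1$.* Let $n\le N/8$ and $\theta=1/(1+T)$. Write $\Delta'$ for the distance associated with $\Sigma'$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We show that

$$\|\Delta'\|_{n/2}\le\big(\theta+C\sqrt{n/N}\big)\Delta. \tag{A4}$$

Put $\sigma_a^2=\mathbb E(S_i^a)^2\in[T,1+T]$ and $X_i^a=S_i^a/\sigma_a$. The vectors $X_1,\dots,X_N\in\mathbb R^n$ are independent, identically distributed and centered. Define

$$K=\mathbb EX_iX_i^{\mathsf T},\qquad \hat K=\frac1N\sum_iX_iX_i^{\mathsf T},\qquad \iota=\max_a\hat K_{aa}^{-1}.$$

The matrices $\hat K$ and $\Sigma'$ have the same correlation matrix, and $K$ has unit diagonal. Therefore

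$$\Delta'\le\iota\,\big(\|K-I\|+2\|\hat K-K\|\big). \tag{A5}$$

We bound the three quantities on the right in turn.

First, Mehler's formula gives

$$K-I=\sum_{d\ge1}D_d\,(R^{\circ d}-I)\,D_d .$$

Here $\circ$ is the entrywise product, and the diagonal matrix $D_d$ holds the orthonormal Hermite coefficients of $\varphi(\sqrt{v_a}\,\cdot)/\sigma_a$. They satisfy $\sum_dD_d^2=\operatorname{diag}(1-T/\sigma_a^2)\preceq\theta I$. Multiply $-\Delta I\preceq R-I\preceq\Delta I$ entrywise by the correlation matrix $R^{\circ(d-1)}$. The Schur product theorem gives $-\Delta I\preceq R^{\circ d}-I\preceq\Delta I$. Hence $\|K-I\|\le\theta\Delta$.

Second, Eq. (A1) with $p=1+\Delta$ and Hoeffding's lemma for $|\varphi|\le1$ give

$$\mathbb Ee^{t\cdot X_i}\le e^{\kappa|t|^2/2},\qquad \kappa=1+(1+\Delta)/T\le C\Delta .$$

Apply Bernstein's inequality to $N^{-1}\sum_i(t\cdot X_i)^2$, with a union bound over a $1/4$-net of the unit sphere having at most $9^n$ points [14]. With probability at least $1-2e^{-s}$,

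$$\|\hat K-K\|\le C\kappa\left[\sqrt{\frac{n+s}N}+\frac{n+s}N\right].$$

Integrating this tail bounds the $L^n$ norm of $\|\hat K-K\|$ by $C\Delta\sqrt{n/N}$.

Third, each single coordinate $X_i^a$ is sub-Gaussian with variance proxy $1+1/T$, regardless of $\Delta$. Bernstein's inequality then shows that $\tau=\max_a|\hat K_{aa}-1|$ obeys $\|\tau\|_{2n}\le C\sqrt{n/N}$. Taking the maximum over $a$ costs only a factor $n^{1/(2n)}\le2$.

Given the fields, $N\sigma_a^2\hat K_{aa}/T$ is a noncentral chi-square variable, so it stochastically dominates $\chi_N^2$. Since

$$\mathbb E(N/\chi_N^2)^{2n}=\prod_{i=1}^{2n}\frac N{N-2i}\le2^{2n},$$

we obtain $\|\iota\|_{2n}\le C$. The inequality $\iota\le1+\tau\iota$ then yields $\|\iota\|_n\le1+C\sqrt{n/N}$.

Inserting the three bounds in Eq. (A5) and using Hölder's inequality proves Eq. (A4).

*iv) Iteration.* Choose $\delta\le1/8$ so that $\rho=\theta+C\sqrt\delta<1$, and let $n\le\delta N$. Equations (A2)–(A4) give $b_j\le\rho^{n/2}b_{j+1}$, and hence $b_{l+1}\le\rho^{n(k-1)/2}$. The left side of Eq. (4) is $A_{l+1}$ evaluated at $n$ identical fields, for which $\Delta=n-1$. This proves Eq. (4) when $\delta N\ge2$.

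If $\delta N<2$, only $n=2$ remains. The conditional density of a hidden layer is Gaussian with mean in $[-1,1]^N$. Its minimum over these means is an even function of total mass $(1-\omega)^N\ge(1-\omega)^{2/\delta}$. Odd functions integrate to zero against it, so

$$\sup|r_{j-1}|\le\big[1-(1-\omega)^{2/\delta}\big]\sup|r_j|\qquad(1\le j<L).$$

Increasing $\rho<1$ if necessary completes the proof. ∎

**Appendix B: Proof of Theorem 1.** From now on, $n$ is the largest order allowed in the Lemma, so $\delta N/2\le n\le N$. For any test distribution define

$$F(J)^2=\frac1M\sum_\mu f(x^\mu)^2+\mathbb E_{x\sim\rm test}f(x)^2 .$$

The Lemma and Minkowski's inequality give $\mathbb EF\le2\rho^{(L-1)/2}$ and $\|F\|_n^2\le2n\rho^{L-1}$. For $L\ge C\ln M$, Markov's inequality yields

$$\mathbb P\Big(F>\frac1{4M}\Big)\le\big(32M^3\rho^{L-1}\big)^{n/2}\le e^{-cNL}. \tag{B1}$$

When $F\le1/(4M)$, we have $W\le e^{MF}\le1+2MF$. We always have $W\le2^M$. Thus, for $L\ge C(\alpha+\ln M)$,

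$$Z-1\le2M\,\mathbb EF+2^Me^{-cNL}\le e^{-cL}.$$

The Gibbs density of $(J,S_1,\dots,S_l)$ relative to $\mathbb P$ is $W_l/Z$, where $W_l=\prod_\mu(1+\omega y^\mu r_l^\mu)$ and $\mathbb EW_l=Z$. Since $W_l\ge1-\sum_\mu|r_l^\mu|$,

$$d_l\le\mathbb E|W_l-1|=Z-1+2\,\mathbb E(1-W_l)_+\le Z-1+2\sum_\mu\mathbb E|r_l^\mu|. \tag{B2}$$

Under $\mathbb P$, the spins of layer $l$ are independent of the later weights. The Lemma therefore gives $\mathbb E(r_l^\mu)^2\le2\rho^{L-l-1}$, which proves the bound on $d_l$.

Given the weights, the patterns are independent under $\mathbb G$, and

$$\langle y^\mu r_l^\mu\rangle_J=\frac{y^\mu f(x^\mu)+\omega\,\mathbb E[(r_l^\mu)^2\mid J]}{1+\omega y^\mu f(x^\mu)}. \tag{B3}$$

This quantity lies in $[-1,1]$ and differs from $\omega\,\mathbb E[(r_l^\mu)^2\mid J]$ by at most $|f(x^\mu)|/(1-\omega)$. Replacing $\mathbb G$ by $\mathbb P$ in the average over weights costs at most $2d_0$. Hence

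$$\langle y^\mu r_l^\mu\rangle=\omega\,\mathbb E(r_l^\mu)^2+O(e^{-cL}), \tag{B4}$$

and the bound on $q_l$ follows. ∎

**Appendix C: Proof of Theorem 2.** For sign neurons and two replicas, the function $A_j$ depends only on the scalar correlation $R\in[-1,1]$. Average over all later weights, and write $A^{(k)}=A_{L-k+1}$. Then

$$A^{(1)}(R)=\frac2\pi\arcsin R,\qquad A^{(k+1)}(R)=\mathbb EA^{(k)}(R'),$$

and $a_k:=A^{(k)}(1)=\mathbb E(r_{L-k}^\mu)^2$. By Chebyshev's inequality, as $N\to\infty$ the new correlation $R'$ converges in probability, uniformly in $R$, to

$$\Theta(R)=\lambda\arcsin R,\qquad \lambda=\frac2{\pi(1+T)} .$$

By Mehler's formula, $A^{(k)}$ is an odd power series with nonnegative coefficients. The same is true of $\mathbb E(R')^p$ for odd $p$. Indeed, it equals $\mathbb E\,\Psi(h^1)\cdot\Psi(h^2)$ for the odd function $\Psi(h)=\mathbb E_z(S/|S|)^{\otimes p}$. Fix $0<\epsilon<\lambda$.

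*Upper bound.* We have $|A^{(k)}(R)|\le a_k|R|$. Thus $a_{k+j}\le a_k\,\mathbb E|R_j|$, where $R_j$ is the correlation after $j$ steps from $R_0=1$. The iterates $\Theta^j(1)$ tend to zero, so $\Theta^j(1)^{1/j}\to\lambda$. Choosing first $j$ and then $N$ large gives $\mathbb E|R_j|\le(\lambda+\epsilon)^j$. Hence $a_k\le C_\epsilon(\lambda+\epsilon)^k$ for all $k$.

*Lower bound.* Let $\beta_k$ and $\lambda_N$ be the linear coefficients of $A^{(k)}$ and $\mathbb ER'$. Positivity of all coefficients gives $\beta_{k+1}\ge\lambda_N\beta_k$, so $a_k\ge(2/\pi)\lambda_N^{k-1}$. The coefficients of $\mathbb ER'$ sum to at most $1$, so $\mathbb ER'\le\lambda_NR+R^3$ for $R\ge0$. Taking $N\to\infty$ and then $R\to0$ shows that $\lambda_N\ge\lambda-\epsilon$ for large $N$.

By Eq. (B4), $m_{L-k}=\omega a_k+O(e^{-cL})$. The error is $o(1/\alpha)$ because $L\ge C\alpha$. Solving $m_{L-k}\ge1/\alpha$ and letting $\epsilon\to0$ gives Eq. (6). ∎

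**Appendix D: Proof of Theorem 3.** We use a trial measure that carries the label as a magnetization, in the spirit of layered associative memories [15]. Let $\mathbb Q$ be obtained from $\mathbb P$ by shifting

- each row of $J_1$ by $20w/\gamma$,
- each entry of $J_2,\dots,J_{L-1}$ by $20/\sqrt N$,
- each entry of $J_L$ by $20$.

Its relative entropy with respect to $\mathbb P$ is $200N(\gamma^{-2}+L-1)$.

Propagate one pattern that satisfies the margin. Call a hidden layer *good* if $yN^{-1}\sum_iS_i\ge1/2$ and $|S|^2\le9N$. In the first hidden layer, or in a hidden layer following a good one, the variables $yh_i$ are independent identical Gaussians with mean at least $10$ and variance at most $9$. Thus $yh_i<2$ has probability below $0.004$, and the mean of $y\varphi(h_i)$ exceeds $0.95$.

The spins are sub-Gaussian with variance proxy $1+T\le2$. The first condition for a good layer therefore fails with probability at most $e^{-N/20}$. The second fails only if $|z|>2\sqrt N$, which has probability at most $e^{-N/2}$.

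If layer $L-1$ is good, $yh_L$ has mean at least $10\sqrt N$ and variance at most $9$. Except with probability $e^{-4N}$ it exceeds $\sqrt N$, and then $1-y\varphi(h_L)\le2e^{-2\sqrt N}$. Since $\omega f$ is the forward average of $\operatorname{erf}[\varphi(h_L)/\sqrt{2T}]$,

$$\mathbb E_{\mathbb Q}[1-yf(x)]\le C\big(Le^{-N/20}+e^{-2\sqrt N}\big)\le CL/M. \tag{D1}$$

Put $s=\omega/(1+\omega)<1/2$ and

$$\tilde W=\frac W{(1+\omega)^M}=\prod_\mu\big[1-s\big(1-y^\mu f(x^\mu)\big)\big],\qquad \Gamma=-\ln\mathbb E\tilde W .$$

For $0\le t\le2$ we have $st\le-\ln(1-st)\le Ct$. Use the Gibbs variational inequality with the trial measure $\mathbb Q$. Equation (D1) controls the patterns that satisfy the margin, and $1-yf\le2$ controls the others. This gives

$$\Gamma\le200N(\gamma^{-2}+L)+C(L+\varepsilon M)\le CM\eta. \tag{D2}$$

*Part (i).* We have

$$0\le D=\Gamma+\langle\ln\tilde W\rangle\le\Gamma-sM\langle\mathcal L_{\rm train}\rangle .$$

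This bounds the training loss, and also gives $D\le CM\eta$.

In Eq. (B3), $\mathbb E[(r_l^\mu)^2\mid J]\ge f(x^\mu)^2$, so $\langle y^\mu r_l^\mu\rangle_J\ge y^\mu f(x^\mu)$. Hence

$$q_l\ge m_l^2\ge2m_l-1\ge1-2\langle\mathcal L_{\rm train}\rangle .$$

For the test loss we use a standard PAC-Bayes argument [16]. At fixed weights, independent patterns give $\mathbb E_{\rm data}\tilde W=(1-s\mathcal L_{\rm test})^M\le e^{-sM\mathcal L_{\rm test}}$. It follows that

$$\mathbb E_{\rm data}\big[e^{-\Gamma}\langle e^{sM\mathcal L_{\rm test}}\rangle\big]\le1 .$$

Jensen's inequality yields $sM\,\mathbb E_{\rm data}\langle\mathcal L_{\rm test}\rangle\le\mathbb E_{\rm data}\Gamma$. The bound (D2) is linear in the fraction of margin violations, so its data average is at most $CM\eta$.

*Part (ii).* Outside $\mathcal A$ we have $\tilde W\le e^{-sM/2}$. Thus $\mathbb G(\mathcal A^c)\le e^{\Gamma-sM/2}\le e^{-cM}$ when $\eta\le c$.

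On $\mathcal A$ we have $M^{-1}\sum_\mu f(x^\mu)^n\ge2^{-n}$. For a window beginning at $J_{l+1}$, the value $f(x)$ is an average of $r_l(S_l)$ over a law that does not depend on the window. Jensen's inequality, the Lemma and Markov's inequality give

$$\mathbb P_{\rm window}(\mathcal A)\le\big(4n\rho^{k-1}\big)^{n/2}\le e^{-cNk}\qquad(k\ge C\ln N).$$

*Part (iii).* For small $\eta$, part (i) and Markov's inequality give $\mathbb G(\mathcal A)\ge1/2$. Taking $k=L$ above,

$$D\ge\mathbb G(\mathcal A)\ln\frac1{\mathbb P(\mathcal A)}-\ln2\ge cNL. \qquad ∎$$

**Appendix E: Proof of Theorem 4.** Differentiate the Gaussian density of the forward pass along a direction $V$ in weight space. This gives $\omega\,\partial_Vf=\mathbb E[\Lambda\operatorname{sgn}S_L\mid J]$, with

$$\Lambda=\sum_{l=1}^L\frac{z_l\cdot\operatorname{diag}(\varphi'(h_l))\,V_lS_{l-1}}{\sqrt{TN_{l-1}}}.$$

The terms are orthogonal martingale increments, and $\mathbb E[|S_{l-1}|^2\mid J]\le2N_{l-1}$. Hence $\mathbb E[\Lambda^2\mid J]\le2g^2|V|^2/T$. So $|\nabla f|\le Cg$, and $|\nabla F|\le Cg$ wherever $F>0$.

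The rest is a flux bound, as in transition-state theory. Let $U=\chi(F)$, where the smooth function $\chi$ equals $0$ below $1/(4M)$, equals $1$ above $1/(2M)$, and has $|\chi'|\le8M$. A trajectory that goes from $F\le1/(4M)$ to $F\ge1/(2M)$ by time $t$ satisfies

$$\int_0^t|\nabla U\cdot V|\,dt'\ge1 .$$

Let $\nu$ be the initial law. By Eq. (3), the measure $W\nu$ is proportional to the Gibbs–Maxwell distribution and is therefore invariant. On $\{F\le1/(4M)\}$ we have $W\ge3/4$, so there $\nu\le\frac43W\nu$. On the support of $\nabla U$ we have $W\le e^{1/2}$. Under $\nu$, the velocity $V$ is independent of $J$ and has covariance $TI$.

Markov's inequality and invariance now bound the probability of reaching $F\ge1/(2M)$ by

$$\mathbb P\Big(F>\frac1{4M}\Big)+\frac{4t}3\,\mathbb E_\nu\big[W|\nabla U\cdot V|\big]\le(1+CgMt)\,\mathbb P\Big(F>\frac1{4M}\Big).$$

Apply Eq. (B1), and absorb the factor $CM$ using $L\ge C\ln M$. Both losses differ from $1$ by at most $F$, so Eq. (9) follows. ∎

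**Appendix F: Unsquared layer energies.** As in Ref. [5], give each hidden layer the Boltzmann factor $e^{-\mathcal E_l/T_0}$, where

$$\mathcal E_l^2=\sum_\mu|S_l^\mu-\varphi(h_l^\mu)|^2 .$$

Set $T=(MN+1)T_0^2$, assume $T\le1/2$, and keep the weight and output factors of Eq. (2). The identity

$$e^{-\mathcal E/T_0}\propto\int_0^\infty\tau^{-1/2}\exp\Big(-\frac{\mathcal E^2}{2\tau}-\frac\tau{2T_0^2}\Big)\,d\tau$$

turns this model into Eq. (2) with random hidden-layer temperatures $T_l$. Under the untrained measure they are independent, each distributed as $T\chi^2_{MN+1}/(MN+1)$.

If $N\ge C$ and $L\le e^M$, all of them lie in $[T/2,2T]$ except with probability

$$p\le2Le^{-cMN}\le e^{-2M}.$$

The estimates of Appendices A, B and D are uniform over hidden-layer temperatures in this interval. The exceptional event adds at most $(2^M+2)p\le2e^{-M}$ to the bound on $d_l$ obtained from Eq. (B2). It adds at most $\ln2$ to the bound (D2).

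Thus the bound on $d_l$ in Theorem 1 holds with an extra term $2e^{-M}$. Theorem 3(i) holds as stated, with the $T_l$ counted among the parameters of the machine. Under these size conditions, the linear melting depth (8) therefore also holds for unsquared hidden-layer energies.
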